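\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Global stability and basins of attraction\\ of hyperbolic traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hyperbolic Fisher-KPP model in which particles run at speed $\e^{-1}$, tumble, and reproduce according to a concave monostable law. Bouin, Calvez and Nadin constructed its traveling fronts, and proved local nonlinear stability of the slowest one when $\e$ is below a transition value. We determine the basin of attraction of every front, for every $\e>0$: a solution converges to a given front if and only if the tail mass of its initial datum decays at the appropriate exponential rate. The result covers the supersonic fronts and the discontinuous front, and it requires neither a smallness assumption nor a comparison principle for the model. At and above the transition, the slowest front attracts exactly the data with superexponential decay, and we locate it up to $o(1)$. Above the transition it is exponentially stable under perturbations carried by its support.
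\end{abstract}

\section{Introduction}

We are interested in the large time behaviour of a population whose individuals run at a finite speed, reverse their direction at random times, and reproduce. The density obeys the reaction-telegraph equation \cite{DO,Hadeler}
\begin{equation}\label{eq:tel}
\e^2\partial_{tt}\rho+\big(1-\e^2F'(\rho)\big)\partial_t\rho-\partial_{xx}\rho=F(\rho),\qquad t>0,\ x\in\R,
\end{equation}
where $\e>0$ and the growth function satisfies
\begin{equation}\label{eq:F}
F\in\mathcal C^2([0,2]),\qquad F''<0,\qquad F(0)=F(1)=0 .
\end{equation}
The standard example is $F(\rho)=\rho(1-\rho)$. We work with the kinetic form of \eqref{eq:tel},
\begin{equation}\label{eq:kin}
\partial_tf^\pm\pm\e^{-1}\partial_xf^\pm=\frac{f^\mp-f^\pm}{2\e^2}+\frac12F(\rho),\qquad \rho=f^++f^- .
\end{equation}
An initial datum $f_0=(f_0^+,f_0^-)$ is called \emph{admissible} if it is Borel measurable, $0\le f_0^\pm\le1$, and $\rho_0$ does not vanish almost everywhere. These bounds are preserved by the flow. The density may overshoot the value $1$, and this is why $F$ is defined on $[0,2]$.

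\bigskip

Bouin, Calvez and Nadin \cite{BCN} proved that \eqref{eq:tel} has a traveling front of speed $s\geq0$ exactly when $s\ge s^*$, where
\[
s^*=\frac{2\sqrt{F'(0)}}{1+\e^2F'(0)}\ \text{ if }\e^2F'(0)<1\ \text{(parabolic regime)},\qquad
s^*=\frac1\e\ \text{ if }\e^2F'(0)\ge1\ \text{(hyperbolic regime)}.
\]
In the hyperbolic regime the minimal front vanishes on a half-line, and it is discontinuous if $\e^2F'(0)>1$. They proved that the minimal front is linearly stable in both regimes, and nonlinearly stable under small perturbations in the parabolic regime. Nonlinear stability in the hyperbolic regime, stability of the faster fronts, and the convergence from step data seen in their simulations were not established there.

Several neighbouring results are known. Henderson and Souganidis \cite{HS} obtained $0\le\rho\le2$ for the logistic term, and the spreading speed for a truncated logistic term. For the equation with constant damping, Gallay and Raugel \cite{GR1,GR2} proved local stability with decay rates, and stability under large perturbations when a maximum principle is available. Weighted stability for a kinetic model with a comparison principle is proved in \cite{BCN2}. Fronts and Heaviside data for two-speed systems associated with branching processes are studied in \cite{Dunbar,Lyne,Ratanov,LM}. For parabolic equations without comparison principle, Avery and Scheel \cite{AS} proved that pulled fronts attract an open set of steep data.

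\bigskip

For the Fisher-KPP equation, Bramson \cite{Bramson} characterized the data attracted by each front; see also Lau \cite{Lau}. The proofs rely on the maximum principle. System \eqref{eq:kin} is cooperative only where $1+\e^2F'(\rho)\ge0$, and it has no smoothing effect. We show that the complete characterization holds nevertheless. Let $\Phi_s=(\Phi_s^+,\Phi_s^-)$ be the kinetic profile of the front of speed $s$. Let $\lambda_s$ be the smallest positive root of
\begin{equation}\label{eq:char}
(\e^2s^2-1)\lambda^2+(1-\e^2F'(0))s\lambda-F'(0)=0,
\end{equation}
with $\lambda_s=+\infty$ if there is none. The latter case occurs only for the minimal front of the hyperbolic regime. Set
\[
M(x)=\int_x^{\infty}\rho_0(y)\,dy\in[0,+\infty].
\]
Convergence to a front, with position $m(t)$, is made precise in Definition \ref{def:conv} below.

\begin{thm}[Basins of attraction]\label{thm:basin}
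Let $\e>0$ and let $f_0$ be admissible.
\begin{description}
\item[(a)] The solution converges to the front of speed $s>s^*$ if and only if $\displaystyle\lim_{x\to+\infty}\frac{-\log M(x)}{x}=\lambda_s$.
\item[(b)] It converges to the front of speed $s=s^*$ if and only if $\displaystyle\liminf_{x\to+\infty}\frac{-\log M(x)}{x}\ge\lambda_{s^*}$.
\end{description}
In both cases $m(t)/t\to s$. In the parabolic regime the convergence is uniform on $\{x\ge0\}$.
\end{thm}

In particular, the minimal front attracts every compactly supported admissible datum, for all $\e$. In the hyperbolic regime we also find its position.

\begin{thm}[Hyperbolic regime]\label{thm:hyp}
Assume that $\e^2F'(0)\ge1$, and normalize $\Phi=\Phi_{1/\e}$ so that its support is $(-\infty,0]$. Let $f_0$ be admissible with $-x^{-1}\log M(x)\to+\infty$, and let $x_0\in(-\infty,+\infty]$ be the supremum of the support of $\rho_0$.
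\begin{description}
\item[(a)] Let $\bar\rho$ be the density obtained from $f_0$ when $F(\rho)$ is replaced by $F'(0)\rho$ in \eqref{eq:kin}. The solution converges to $\Phi$ with the position $m(t)$ defined by $\int_{m(t)}^\infty\bar\rho(t,x)\,dx=1$. Moreover $m(t)-t/\e\to x_0$.
\item[(b)] If $x_0<\infty$, then $\|f(t)-\Phi(\cdot-x_0-t/\e)\|_{L^\infty(0,\,x_0+t/\e-\delta)}\to0$ for every $\delta>0$.
\item[(c)] If $\e^2F'(0)>1$, $x_0=0$ and $f_0^+\ge\kappa>0$ on $(-\infty,0)$, then
\[
\|f(t)-\Phi(\cdot-t/\e)\|_{L^\infty(\R)}\le Ce^{-\gamma t}\|f_0-\Phi\|_{L^\infty(\R)},
\]
where $C,\gamma>0$ depend only on $F,\e,\kappa$.
\end{description}
\end{thm}

Part (c) applies to all small admissible perturbations carried by the support of the discontinuous front, and to the step datum simulated in \cite{BCN}. By (a), the condition on the support is necessary: an arbitrarily small bump ahead of the front displaces it by a fixed amount. For all the other fronts, weighted stability holds for perturbations of any size.

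\begin{thm}[Stability without shift]\label{thm:stab}
Assume that $\lambda_s<\infty$, that $f_0$ is admissible and that $e^{\lambda_sx}(f_0-\Phi_s)\in L^2(\R)$. Then $\|e^{\lambda_sz}(f(t,z+st)-\Phi_s(z))\|_{L^2(dz)}$ is nonincreasing, and the solution converges to $\Phi_s$ with $m(t)=st$.
\end{thm}

Let us point out two limitations. Outside Theorems \ref{thm:hyp} and \ref{thm:stab} we do not compute the sublinear part of $m(t)$. Also, our data are nonnegative, whereas the local $H^1$ estimate of \cite{BCN} allows small perturbations of either sign.

\bigskip

We end with the notion of convergence. It uses a uniformly local $L^1$ norm, because a continuous solution cannot converge uniformly to a discontinuous front. The half-line $x\le0$ is symmetric.

\begin{defi}\label{def:conv}
A solution $f$ of \eqref{eq:kin} converges to the front of speed $s$, with position $m(t)$, if
\[
\lim_{t\to\infty}\ \sup_{x\ge0}\int_x^{x+1}\big|f(t,y)-\Phi_s(y-m(t))\big|\,dy=0 .
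\]
\end{defi}

In Section \ref{sec:prel} we show that $f$ is comparable, up to multiplicative constants, to the solution of a cooperative system. Section \ref{sec:exp} treats the case $\lambda_s<\infty$. There, a Harnack inequality shows that the cooperative solution approaches a traveling wave, and a Liouville theorem transfers this information to $f$. Section \ref{sec:sonic} treats the case $\lambda_s=\infty$. Section \ref{sec:nec} proves that the conditions of Theorem \ref{thm:basin} are necessary.

\section{Preliminary estimates}\label{sec:prel}

After rescaling time by $\e^2$ and space by $\e$, which replaces $F$ by $\e^2F$, we assume that $\e=1$. Set
\[
r=F'(0),\qquad a=\frac{r-1}2,\qquad b=\frac{r+1}2,\qquad D_\pm=\partial_t\pm\partial_x .
\]
Then \eqref{eq:kin} reads $D_\pm f^\pm=A(f^\pm,f^\mp)$, where
\[
A(p,q)=\tfrac12\big(q-p+F(p+q)\big)=ap+bq-N(p+q),\qquad C^{-1}\rho^2\le N(\rho)\le C\rho^2 .
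\]
Equations are integrated along characteristics. Since $A(0,q)\ge0\ge A(1,q)$ for $q\in[0,1]$, solutions are global and stay in $[0,1]^2$. Inequalities, products and quotients of pairs are componentwise. We write $|u|=|u^+|+|u^-|$, except in $L^2$ estimates, where the Euclidean norm is used. We freely use the comparison principle for cooperative systems of this form, which follows from Gronwall's lemma on backward cones.

The difference $w=f-\tilde f$ of two solutions satisfies
\begin{equation}\label{eq:diff}
D_\pm w^\pm=\frac{\alpha-1}2\,w^\pm+\frac{\alpha+1}2\,w^\mp,\qquad \alpha=\frac{F(\rho)-F(\tilde\rho)}{\rho-\tilde\rho}\in[F'(2),r].
\end{equation}
The chord slope $\alpha$ is nonincreasing in $\rho$ and in $\tilde\rho$. By \eqref{eq:diff}, on bounded time intervals solutions depend on their data in a Lipschitz way in $L^1$, and in $L^1$ on cones.

\subsection{Characteristic equation and linearized problem}

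Let $S(t)$ be the positive semigroup of the system $D_\pm u^\pm=au^\pm+bu^\mp$. Then $f(t)\le S(t)f_0$. For $\lambda>0$ the linear system has the solution
\[
E_\lambda=e^{\omega(\lambda)t-\lambda x}v_\lambda,\qquad \omega(\lambda)=a+\sqrt{\lambda^2+b^2},
\]
where the positive unit vector $v_\lambda$ spans the kernel of the symmetric, negative semidefinite matrix
\[
\mathbf B_\lambda=\begin{pmatrix}a+\lambda-\omega(\lambda)&b\\ b&a-\lambda-\omega(\lambda)\end{pmatrix}.
\]
Integration by parts gives
\begin{equation}\label{eq:L1}
\int_\R e^{\lambda x}\,v_\lambda\cdot S(t)u\,dx=e^{\omega(\lambda)t}\int_\R e^{\lambda x}\,v_\lambda\cdot u\,dx .
\end{equation}
Equation \eqref{eq:char} means $\omega(\lambda)=s\lambda$. The ratio $\omega(\lambda)/\lambda$ decreases strictly from $+\infty$ to $s^*$ on $(0,\lambda_{s^*})$. On this interval $0<\omega'(\lambda)<s^*$, and $\omega'(\lambda_{s^*})=s^*$ if $r<1$. Set $\ell(c)=a+b\sqrt{1-c^2}$ for $|c|\le1$. Then $\ell(c)>0$ for $|c|<s^*$, and
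\begin{equation}\label{eq:leg}
\ell(c)+\lambda c\le\omega(\lambda),\qquad\text{with equality if and only if }c=\omega'(\lambda).
\end{equation}
The classical solution formula for the telegraph system is
\begin{gather}
(S(t)u)^\pm(x)=e^{at}u^\pm(x\mp t)+\sum_{\sigma=\pm}\int_{x-t}^{x+t}K^{\pm\sigma}(t,x-y)\,u^\sigma(y)\,dy,\label{eq:S}\\
K^{+-}=K^{-+}=\frac b2e^{at}I_0(\varrho),\qquad K^{\pm\pm}=\frac{b^2}2e^{at}(t\pm x)\frac{I_1(\varrho)}{\varrho},\qquad \varrho=b\sqrt{t^2-x^2},\label{eq:K}
\end{gather}
where $I_0,I_1$ are modified Bessel functions. Since $I_j(\varrho)\sim e^\varrho/\sqrt{2\pi\varrho}$, each of the four kernels satisfies
\begin{equation}\label{eq:Kup}
K(t,x)\le C(1+t)e^{t\ell(x/t)}\le C(1+t)e^{\omega(\lambda)t-\lambda x},
\end{equation}
and $K(t,ct+O(1))=e^{t\ell(c)+o(t)}$ for $|c|<1$. Moreover, for fixed $h,k$,
\begin{equation}\label{eq:ratio}
\frac{K(t+h,x+k)}{K(t,x)}\to e^{\omega(\lambda)h-\lambda k}\qquad\text{as }t\to\infty,\ \ x/t\to\omega'(\lambda).
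\end{equation}

We also record that, for $\lambda_s<\infty$, a nonnegative profile joining $(\frac12,\frac12)$ to $0$ is unique up to translation. Indeed, its density $\nu$ solves
\[
(s^2-1)\nu''-s(1-F'(\nu))\nu'=F(\nu),\qquad\text{and}\qquad \Phi^+-\Phi^-=(s^2-1)\nu'+sF(\nu).
\]
If $s>1$, the point $\nu=0$ is a saddle, and only one branch of its stable manifold is nonnegative. If $s<1$, the point $\nu=1$ is a saddle, and the branch $\nu>1$ of its unstable manifold is excluded because $\nu$ cannot have a maximum above $1$. If $s=1$ and $r<1$, the equation is a regular first order one. That $\Phi_s$ takes its values in $[0,1]^2$ will follow from the proofs.

\subsection{A cooperative model}

Bounding a non-monotone problem by monotone ones is a classical way to obtain spreading speeds \cite{Thieme}. Here a single cooperative system gives both bounds. Let $g$ solve
\begin{equation}\label{eq:g}
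D_\pm g^\pm=ag^\pm+bg^\mp-(g^\pm)^2
\end{equation}
with $g(0)=rf_0$. Then $0\le g\le r$ and $e^{-rt}S(t)g(0)\le g(t)\le S(t)g(0)$. The only nonnegative equilibria of \eqref{eq:g} are $0$ and $(r,r)$. Sums of nonnegative solutions are supersolutions, and $\kappa g$ is a subsolution for $0\le\kappa\le1$.

\begin{lem}\label{lem:sandwich}
There is a constant $C$, depending only on $F$, such that $C^{-1}g\le f\le Cg$.
\end{lem}

\begin{proof}
Since $N(p+q)\ge C^{-1}p^2$, a small multiple of $f$ is a subsolution of \eqref{eq:g}. This gives the upper bound.

The function $q/A(0,q)=2/(1+F(q)/q)$ is Lipschitz on $[0,1]$ and equals $1/b$ at $0$. Hence $A(0,q)\ge bq/(1+C_1q)$ for some $C_1>0$. Set
\[
\chi(q)=\frac q{1+(C_1+1)q},\qquad J(p,q)=\chi'(p)A(p,q)-a\chi(p)-b\chi(q).
\]
Then $J(0,q)\ge\kappa q^2$ for some $\kappa>0$. Also $\partial_pJ(0,0)=0$, so that $|\partial_pJ|\le C(p+q)$. Therefore
\[
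J(p,q)\ge\kappa q^2-Cp(p+q)\ge-C_2\chi(p)^2\quad\text{on }[0,1]^2 .
\]
This means that $C_3\chi(f)$ is a supersolution of \eqref{eq:g} for every $C_3\ge C_2$. For large $C_3$ it lies above $g$ initially, and so $g\le C_3\chi(f)\le C_3f$.
\end{proof}

\begin{lem}[Growth along rays]\label{lem:ray}
Let $|c|<s^*$ and $0<\gamma<\ell(c)$. There exist $\kappa,T>0$ such that every solution satisfies
\[
f^\pm(t_0+t,x)\ge\kappa\min\Big\{1,\ e^{\gamma t}\int_y^{y+1}\rho(t_0)\Big\}\qquad\text{for }t_0\geq0,\ t\ge T,\ |x-y-ct|\le1 .
\]
\end{lem}

\begin{proof}
It suffices to treat $g$, with $t_0=0$. Choose $T_1$ such that $K(t,x)\ge e^{\gamma t}$ for $t\ge T_1$ and $|x-ct|\le2$. Then $g^\pm(T_1)\ge\kappa\int_y^{y+1}\rho_0$ on $y+cT_1+[-1,1]$.

Let $I$ be an interval of length $2$. The solution of \eqref{eq:g} with both components initially equal to $\mu\mathbf 1_I$ is at most $\mu e^{rt}$. If $\mu\le\mu_0$ with $\mu_0$ small, it is therefore at least half of the linear solution up to time $2T_1$. So it is at least $\mu e^{\gamma t}$ on $I+ct$, for $T_1\le t\le2T_1$. We iterate this bound, replacing $\mu$ by $\min(\mu,\mu_0)$ at each step.
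\end{proof}

\subsection{Two estimates for the full system}

The next estimate is a nonlinear version of the Lyapunov identity of \cite[Section 4]{BCN}. It does not depend on the sign of $1+\alpha$.

\begin{lem}\label{lem:energy}
Let $\mu>0$, let $f,\tilde f$ be two solutions, and set $W=e^{\mu x-\omega(\mu)t}(f-\tilde f)$. If $W\in L^2(\R)$ at some time, then from that time on
\[
\frac d{dt}\|W\|_2^2\le-\kappa\int_\R(\rho+\tilde\rho)|W|^2\,dx,\qquad \kappa=\kappa(F,\mu)>0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:diff}, $D_\pm W^\pm=(\mathbf B_\mu W)^\pm-\frac12(r-\alpha)(W^++W^-)$. Hence
\[
\frac d{dt}\|W\|_2^2=-\int_\R\Big(4\sqrt{\mu^2+b^2}\,(W\cdot v_\mu^\perp)^2+(r-\alpha)(W^++W^-)^2\Big)dx .
\]
The two linear forms in the integrand are independent, and $r-\alpha\ge C^{-1}(\rho+\tilde\rho)$ by \eqref{eq:F}.
\end{proof}

\begin{lem}[Relaxation]\label{lem:relax}
If $\rho\ge\kappa\in(0,1)$ on the backward cone of height $T$ with vertex $(t,x)$, then $|f^\pm(t,x)-\frac12|\le e^{-\gamma T}$, where $\gamma=\gamma(\kappa)>0$.
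\end{lem}

\begin{proof}
Apply \eqref{eq:diff} with $\tilde f=(\frac12,\frac12)$. On the cone $\alpha\le F(\kappa)/(\kappa-1)<0$. Thus $\frac{\alpha-1}2+\frac{|\alpha+1|}2=\max(\alpha,-1)\le-\gamma$. So an exponential with rate $-\gamma$ is a supersolution of the cooperative system of inequalities satisfied by $(|w^+|,|w^-|)$.
\end{proof}

These facts reduce convergence to a statement near the front and ahead of it.

\begin{lem}\label{lem:local}
Assume that $f(t,m(t)+\cdot)\to\Phi_s$ in $L^1_\loc(\R)$, and that
\begin{equation}\label{eq:ahead}
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{x\ge m(t)+R}\int_x^{x+1}\rho(t)=0 .
\end{equation}
Then $m(t+h)-m(t)\to sh$ locally uniformly in $h$, and $m(t)/t\to s$. For every $L\geq0$,
\begin{equation}\label{eq:behind}
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{-L\le x\le m(t)-R}\big|f^\pm(t,x)-\tfrac12\big|=0 .
\end{equation}
In particular $f$ converges to the front of speed $s$.
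\end{lem}

\begin{proof}
Let $t_n\to\infty$ and $h_n\to h$ in $[0,1]$. By continuous dependence, the two assumptions hold along the times $t_n+h_n$ with the positions $m(t_n)+sh$, as well as with $m(t_n+h_n)$. Now \eqref{eq:ahead} forces two such positions to stay at bounded distance, and then their difference tends to $0$ because $\Phi_s$ is not periodic. This proves the assertions on $m$.

For a suitable $R_0$ and all large integers $n$, we have $\int_y^{y+1}\rho(n)\ge\frac12$ whenever $m(n)-R_0-s-1\le y\le m(n)-R_0$. Consecutive intervals of this family overlap. Lemma \ref{lem:ray} with $c=0$ then gives constants $\kappa,x_1,R_1$ such that $\rho(t)\ge\kappa$ on $[x_1,m(t)-R_1]$ for large $t$. By \eqref{eq:S}, any given unit interval carries some mass at some time. So the same lemma gives $\rho(t)\geq\kappa$ on any fixed compact set for large $t$, with $\kappa$ independent of the set. Lemma \ref{lem:relax} yields \eqref{eq:behind}.
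\end{proof}

\section{Fronts with an exponential tail: Proof of Theorem \ref{thm:basin} (sufficiency for $\lambda_s<\infty$) and of Theorem \ref{thm:stab}}\label{sec:exp}

In this section $\lambda=\lambda_s<\infty$. We write $\omega=\omega(\lambda)=s\lambda$, $v=v_\lambda$ and $E=E_\lambda$.

\subsection{A Harnack inequality for the cooperative model}

Hamilton's estimate \cite{Hamilton} implies that a positive solution $u\le1$ of the heat equation has a small logarithmic gradient wherever $u\geq e^{-o(t)}$. The following proposition is a nonlinear, finite difference analog for $g/E$. For another use of Harnack-type estimates in the Fisher-KPP equation, see \cite{GWZ}.

\begin{prop}\label{prop:harnack}
Let $(h,k)\in\R^2$ and $0<\kappa<\min\{1,e^{\omega h-\lambda k}\}$. There exist $C,\gamma>0$ such that every solution of \eqref{eq:g} with $0\le g\le r$ and $g\le BE$ for $t\ge0$, where $B$ is a constant, satisfies
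\[
\kappa g(t,x)-g(t+h,x+k)\le CBe^{-\gamma t}E(t,x)\qquad\text{for }t\ge|h|,\ x\in\R .
\]
\end{prop}

\begin{proof}
\textbf{1- Representation formulas.} Set $\tilde g(t,x)=g(t+h,x+k)$, $H=g/E$ and $\Sigma=(\kappa g-\tilde g)_+/E$. Then
\[
D_\pm H^\pm=b\frac{v^\mp}{v^\pm}(H^\mp-H^\pm)-g^\pm H^\pm .
\]
The pair $\Sigma$ is a subsolution of the same linear system, because $\tilde g^\pm\le g^\pm$ wherever $\Sigma^\pm>0$.

We regard pairs as functions of $P=(t,x,\pm)$. Let $(\Xi_\tau)_{\tau\ge0}$ be the Markov process that starts at $P$, runs backward in time along the characteristics of $D_\pm$ while its sign is $\pm$, and leaves the sign $\pm$ at rate $bv^\mp/v^\pm$. With $\zeta=\exp(-\int_0^Tg(\Xi_\tau)\,d\tau)$, the Feynman-Kac formula gives, for $t\ge T+|h|$,
\begin{equation}\label{eq:FK}
H(P)=\EE_P\big[\zeta H(\Xi_T)\big],\qquad \Sigma(P)\le\EE_P\big[\zeta\Sigma(\Xi_T)\big].
\end{equation}

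\textbf{2- Choice of $T$.} Fix $\delta>0$ with $\kappa\le(1-2\delta)e^{\omega h-\lambda k}$, and let $P'=(t+h,x+k,\pm)$. Apart from an atom whose mass tends to $0$ as $T\to\infty$, the law of $\Xi_T$ under $\EE_P$ has the density
\[
K^{\pm\sigma}(T,x-y)\,E^\sigma(t-T,y)/E^\pm(t,x)\quad\text{at the point }(t-T,y,\sigma).
\]
The invariant law of the sign is $((v^+)^2,(v^-)^2)$, and $(v^+)^2-(v^-)^2=\omega'(\lambda)$. So $(x-y)/T\to\omega'(\lambda)$ in probability. By \eqref{eq:ratio}, the ratio between the density of $\Xi_{T+h}$ under $\EE_{P'}$ and the density above tends to $1$ in probability. We can therefore fix $T\ge1+|h|$, independently of $P$, such that
\begin{equation}\label{eq:TV}
\EE_{P'}\,\phi(\Xi_{T+h})\ge\EE_P\,\phi(\Xi_T)-\delta\qquad\text{whenever }0\le\phi\le1 .
\end{equation}

\textbf{3- Contraction.} Let $\Lambda(t)=\sup_{x,\pm}\Sigma/\sqrt H$, with $0/0=0$. Since $\Sigma\le H\le B$, we have $\Lambda\le\sqrt B$. We claim that $\Lambda(t)\le(1-\eta)\Lambda(t-T)$ for some $\eta>0$ independent of $g$. This implies the proposition, as $\Sigma\le\Lambda\sqrt B$.

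Fix $P$ with $H(P)>0$, and set $\psi=(\zeta H(\Xi_T)/H(P))^{1/2}$. By \eqref{eq:FK},
\[
\EE_P\psi^2=1,\qquad \Sigma(P)\le\Lambda(t-T)\sqrt{H(P)}\ \EE_P\big[\sqrt\zeta\,\psi\big].
\]
It suffices to show that $\Sigma(P)=0$ when $\EE_P[\sqrt\zeta\,\psi]>1-\eta$. In that case
\[
\EE_P(\sqrt\zeta-\psi)^2+\EE_P(1-\zeta)=2-2\,\EE_P\big[\sqrt\zeta\,\psi\big]<2\eta .
\]
This has two consequences. First, $\EE_P(1-\psi)^2\le4\eta$, and hence
\begin{equation}\label{eq:flat}
\EE_P\min\{1,H(\Xi_T)/H(P)\}\ge\EE_P\min\{1,\psi^2\}\ge1-4\sqrt\eta .
\end{equation}
Second, $H(P)\le\EE_PH(\Xi_\tau)$ gives $g(P)\le C\,\EE_Pg(\Xi_\tau)$ for $0\le\tau\le1$. Integrating in $\tau$ and using $g\le r$, we get $g(P)\le C\,\EE_P(1-\zeta)\le C\eta$.

Let $\underline g\le g$ be the solution of \eqref{eq:g} equal to $\min\{g,H(P)E\}$ at time $t-T$. On the backward cone of $P'$ we have $\underline g\le H(P)E\le C_Tg(P)\le C_T\eta$. The Feynman-Kac formula for $\underline g$, together with \eqref{eq:TV} and \eqref{eq:flat}, yields
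\[
H(P')\ge e^{-C_T\eta}\big(1-4\sqrt\eta-\delta\big)H(P)\ge(1-2\delta)H(P)
\]
if $\eta$ is small. Thus $\tilde g(P)\ge\kappa g(P)$, that is, $\Sigma(P)=0$.
\end{proof}

\subsection{Limit profiles}

Assume that $\liminf_{x\to\infty}(-x^{-1}\log M(x))\ge\lambda$. Equivalently, $\int e^{\mu x}\rho_0<\infty$ for all $\mu\in(0,\lambda)$. By \eqref{eq:L1},
\begin{equation}\label{eq:upper}
\int_x^\infty|g(t)|\le C_\mu e^{\omega(\mu)t-\mu x},\qquad 0<\mu<\lambda .
\end{equation}

\begin{prop}\label{prop:limit}
Let $t_n\to\infty$ and $\liminf x_n/t_n\ge s$, and set $(f_n,g_n)=(f,g)(t_n+\cdot,x_n+\cdot)$. Along a subsequence, $g_n$ converges in $\mathcal C_\loc(\R;L^1_\loc)$ to a solution $\Psi(x-st)$ of \eqref{eq:g}, with $\Psi$ nonincreasing. If $\Psi$ is not constant, then along a further subsequence $f_n$ converges in the same sense to a solution $u$ of \eqref{eq:kin} on $\R^2$, and
\begin{equation}\label{eq:bounds}
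C^{-1}\min\{1,e^{-\lambda z}\}\le u^\pm(t,z+st)\le C(1+z_+)^j\min\{1,e^{-\lambda z}\},
\end{equation}
where $j=0$ if $s>s^*$ and $j=1$ if $s=s^*$.
\end{prop}

\begin{proof}
\textbf{1- Removal of the singular part.} If $\limsup x_n/t_n>s$, then \eqref{eq:upper} gives the limit $0$ along a subsequence. So let $x_n/t_n\to s$. By finite speed of propagation we may replace $g(0)$ by $0$ on $\{x>(s+2)t_n\}$. Then $B_n=\int e^{\lambda x}|g(0)|\le e^{o(t_n)}$. By \eqref{eq:S} and \eqref{eq:Kup},
\[
g^\pm(t,x)\le e^{at}g^\pm(0,x\mp t)+C(1+t)B_nE^\pm(t,x).
\]
Let $\hat g$ be the solution of \eqref{eq:g} equal to $\min\{g,C(1+t_n)B_nE\}$ at time $t_n/2$. The difference $g-\hat g\ge0$ is a subsolution of the linear system. So \eqref{eq:L1} gives
\[
\int_\R e^{\lambda x-\omega t}|g-\hat g|(t)\,dx\le CB_ne^{(a+\lambda-\omega)t_n/2},\qquad t\ge t_n/2 .
\]
Since $a+\lambda<\omega$ and $\omega t_n-\lambda x_n=o(t_n)$, it follows that $(g-\hat g)(t_n+\cdot,x_n+\cdot)\to0$ in $L^1_\loc$.

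\textbf{2- Convergence of $g_n$.} We have $\hat g\le e^{o(t_n)}E$ for $t\ge t_n/2$. Apply Proposition \ref{prop:harnack} to $\hat g$ from that time on, and let $\kappa$ approach its upper bound. For every $(h,k)$ we obtain
\[
\Big(\min\{1,e^{\omega h-\lambda k}\}\,g_n-g_n(\cdot+h,\cdot+k)\Big)_+\to0\quad\text{in }L^1_\loc(\R^2).
\]
Using also $(-h,-k)$, we get $\limsup_n\|g_n(\cdot+h,\cdot+k)-g_n\|_{L^1(Q)}\le C_Q(|h|+|k|)$ on compact sets $Q$. By mollification, $(g_n)$ is precompact in $L^1_\loc(\R^2)$. By continuous dependence, it is precompact in $\mathcal C_\loc(\R;L^1_\loc)$. Taking $k=sh$, and then $h=0$, we see that any limit has the form $\Psi(z)$, $z=x-st$, with $\Psi$ nonincreasing and $e^{\lambda z}\Psi$ nondecreasing.

Suppose that $\Psi$ is not constant. It then joins $(r,r)$ to $0$, and so it satisfies the lower bound in \eqref{eq:bounds}. The upper bound follows by linearizing the differential equation for $\Psi$ at $0$. If $s\ne1$, this is a planar system, whose eigenvalues are minus the roots of \eqref{eq:char}. Its slowest stable eigenvalue is $-\lambda$, and it is double only for $s=s^*$. If $s=1$, then $a<0$ and the first equation gives $b\Psi^-=(\Psi^+)^2-a\Psi^+$. What remains is a scalar equation with eigenvalue $-\lambda$.

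\textbf{3- Convergence of $f_n$.} The function $f_n^\pm$ is uniformly Lipschitz along $D_\pm$. Let $w_n=f_n(\cdot+h,\cdot-h)-f_n$ with $|h|\le1$. Then $|w_n^-|\le C|h|$, and \eqref{eq:diff} gives $D_+|w_n^+|\le a|w_n^+|+C|h|$. We integrate over a time $T$. At the starting point we use $f_n\le Cg_n$ and $\Psi(z)\le C(1+|z|)e^{-\lambda z}$. Since $z$ increases by $(s-1)T$ along the backward characteristic, we find
\[
\limsup_n\|w_n^+\|_{L^1(Q)}\le C_Q(1+T)e^{(a+\lambda-\omega)T}+C_{Q,T}|h| .
\]
The same argument applies to $f_n^-$ along $D_+$, with the exponent $a-\lambda-\omega$. Letting $h\to0$ and then $T\to\infty$, we obtain precompactness as in Step 2. Finally $C^{-1}\Psi\le u\le C\Psi$ by Lemma \ref{lem:sandwich}, which gives \eqref{eq:bounds}.
\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{prop:liouville}
A solution $u$ of \eqref{eq:kin} on $\R^2$, with values in $[0,1]^2$ and satisfying \eqref{eq:bounds}, is a translate of $\Phi_s(x-st)$.
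\end{prop}

\begin{proof}
Set $U(t,z)=e^{\lambda z}u(t,z+st)$. Then
\[
\partial_tU=\cA U-\cN,\qquad \cA=-\operatorname{diag}(1-s,-1-s)\,\partial_z+\mathbf B_\lambda,\qquad 0\le\cN\le C(1+z_+)^{2j}e^{-\lambda|z|}.
\]
Let $\cS(\tau)=e^{\tau\cA}$, which is a positive semigroup. Fix $h>0$ and set $W(t)=U(t+h)-U(t)$. It suffices to prove that $W=0$. Indeed, $u$ is then a traveling wave of speed $s$. Its limit at $-\infty$ is $(\frac12,\frac12)$ by Lemma \ref{lem:relax}, and we conclude by uniqueness of the profile.

The eigenvalues of the Fourier symbol of $\cA$ are
\[
\beta_\pm(\xi)=a-\omega+is\xi\pm\sqrt{(\lambda-i\xi)^2+b^2}.
\]
They are distinct, and the spectral projections are bounded uniformly in $\xi\in\R$. We have $\operatorname{Re}\beta_-\le a-\omega<0$ and $\beta_+(0)=0$. The identity $2(\operatorname{Re}\sqrt\varsigma)^2=|\varsigma|+\operatorname{Re}\varsigma$ shows that $\operatorname{Re}\beta_+<0$ for $\xi\ne0$. Also $\operatorname{Re}\beta_+\to a+\lambda-\omega<0$ as $|\xi|\to\infty$. In particular, the space-time Fourier transform of a tempered solution of $\partial_tV=\cA V$ on $\R^2$ is supported at the origin. Hence \emph{every such solution is a polynomial}.

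\textbf{1- The case $s>s^*$.} Here $U$ is bounded. Fix $\lambda<\mu'<\mu<\min\{2\lambda,\lambda_{s^*}\}$, so that $\omega(\mu)<s\mu$ and $\omega(\mu')<s\mu'$. The function $e^{(\lambda-\mu)z}v_\mu$ is an eigenfunction of $\cA$ with eigenvalue $\omega(\mu)-s\mu<0$, and a multiple of it dominates $\cN$. Therefore
\[
0\le V(t):=\int_0^\infty\cS(\tau)\cN(t-\tau)\,d\tau\le Ce^{(\lambda-\mu)z}.
\]
By Duhamel's formula, $U(t)+V(t)=\lim_{T\to\infty}\cS(T)U(t-T)$. This is a bounded solution of the homogeneous equation, hence a constant. So $|W|\le C\min\{e^{\lambda z},e^{(\lambda-\mu)z}\}$, and $\|e^{(\mu'-\lambda)z}W(t)\|_2$ is bounded on $\R$. We apply Lemma \ref{lem:energy} to $u(t+h,x+sh)$ and $u(t,x)$. It gives
\[
\|e^{(\mu'-\lambda)z}W(t)\|_2\le e^{(\omega(\mu')-s\mu')T}\|e^{(\mu'-\lambda)z}W(t-T)\|_2\to0\quad\text{as }T\to\infty .
\]

\textbf{2- The case $s=s^*$.} Now $s=\omega'(\lambda)$, and so $\beta_+(\xi)=-\frac12\omega''(\lambda)\xi^2+O(\xi^3)$. The symbol of $\cS(\tau+h)-\cS(\tau)$ is thus bounded by $C(\xi^2e^{-\gamma\tau\xi^2}\mathbf 1_{|\xi|\le1}+e^{-\gamma\tau})$ for some $\gamma>0$. By Plancherel's theorem,
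\[
\|(\cS(\tau+h)-\cS(\tau))\phi\|_2\le C(1+\tau)^{-5/4}\big(\|\phi\|_1+\|\phi\|_2\big).
\]
Consequently
\[
W_1(t)=-\int_0^h\cS(\tau)\cN(t+h-\tau)\,d\tau-\int_0^\infty\big(\cS(\tau+h)-\cS(\tau)\big)\cN(t-\tau)\,d\tau
\]
converges in $L^2(\R)$, uniformly in $t$. When the last integral is stopped at $\tau=T$, the result is bounded by $C_Te^{-\lambda|z|/2}$. It follows that
\[
\sup_t\|W_1(t)\|_2<\infty,\qquad \eta_R:=\sup_t\int_{|z|>R}|W_1(t)|^2\to0\quad\text{as }R\to\infty .
\]
The pair $W_1$ is the limit, as $t_0\to-\infty$, of $V_{t_0}(t+h)-V_{t_0}(t)$, where $V_{t_0}(t)=-\int_{t_0}^t\cS(t-\tau)\cN(\tau)\,d\tau$. So it solves the same inhomogeneous equation as $W$, and $W-W_1$ is a polynomial. This polynomial belongs to $L^2(-\infty,0)$ for each $t$, hence $W=W_1$. Lemma \ref{lem:energy} and the lower bound in \eqref{eq:bounds} now give
\[
\frac d{dt}\|W\|_2^2\le-\kappa_R\big(\|W\|_2^2-\eta_R\big),\qquad t\in\R,
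\]
with $\kappa_R>0$. Since $\|W\|_2$ is bounded on $\R$, we get $\|W\|_2^2\le\eta_R$ for all $R$. Thus $W=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:basin} when $\lambda_s<\infty$]
\textbf{1- Rough position.} Let $\kappa_0$ be the constant of Lemma \ref{lem:ray} for $c=0$ and $\gamma=r/2$. By Lemma \ref{lem:sandwich}, there is $\kappa_1\in(0,r)$ such that $f^+\ge\kappa_0$ implies $g^+\ge\kappa_1$. Set
\[
X(t)=\sup\Big\{x:\ \int_x^{x+1}g^+(t)\ge\kappa_1\Big\}.
\]
By \eqref{eq:upper}, $\limsup X(t)/t\le s$. For the reverse inequality, fix $s'<s$. We claim that for some $\kappa>0$ and all large $t$, we have $f^\pm(t)\ge\kappa$ on a unit interval to the right of $s't$.

If $s=s^*$, this is Lemma \ref{lem:ray} with $c$ close to $s^*$. If $s>s^*$, then $M(y)-M(2y)=e^{-\lambda y+o(y)}$. So some unit interval to the right of $y$ carries an initial mass at least $e^{-\lambda y-o(y)}$. Apply Lemma \ref{lem:ray} with $c=\omega'(\lambda)$ and $y=\gamma't/\lambda$, where $\gamma'<\gamma<\ell(c)$. The claim follows, since $c+\gamma'/\lambda$ can be taken arbitrarily close to $c+\ell(c)/\lambda=s$.

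Lemma \ref{lem:ray} with $c=0$ raises the level $\kappa$ to $\kappa_0$ in a bounded time. Hence $X(t)/t\to s$.

\textbf{2- Convergence.} We apply Proposition \ref{prop:limit} twice. If $x_n-X(t_n)\to+\infty$, the limit satisfies $\int_z^{z+1}\Psi^+\le\kappa_1<r$ for all $z$, so that $\Psi=0$. This gives \eqref{eq:ahead} for $X$. If $x_n=X(t_n)$, then $\int_0^1\Psi^+=\kappa_1$, and $\Psi$ is not constant. By Proposition \ref{prop:liouville}, the family $f(t,X(t)+\cdot)$ is precompact in $L^1_\loc$ as $t\to\infty$, and its limit points are translates of $\Phi_s$. They form a compact set, so the translations are bounded. Thus there is $m(t)=X(t)+O(1)$ with $f(t,m(t)+\cdot)\to\Phi_s$ in $L^1_\loc$. We conclude by Lemma \ref{lem:local}.

\textbf{3- Uniformity when $r<1$.} Let $w(t',x)=f(t',x)-\Phi_s(x-m(t)-s(t'-t))$. By \eqref{eq:diff},
\[
|w^\pm(t,x)|\le e^{aT}+C\int_0^T|w^\mp(t-\tau,x\mp\tau)|\,d\tau .
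\]
For fixed $T$, Lemma \ref{lem:local} shows that $w$ is small in $L^1$ on a neighbourhood of this segment, uniformly in $x\ge0$, as $t\to\infty$. The function $w^\mp$ is Lipschitz in the transversal direction $D_\mp$. So the integral tends to $0$ uniformly. Since $a<0$, it remains to let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Monotonicity of the norm is Lemma \ref{lem:energy}. The profile $\Phi_s$ satisfies \eqref{eq:bounds}, and $\int_x^\infty|f_0-\Phi_s|=o(e^{-\lambda x})$ by the Cauchy-Schwarz inequality. Hence $-x^{-1}\log M(x)\to\lambda$, and $f$ converges to $\Phi_s$ with some position $m(t)$.

Suppose that $m(t_n)-st_n\to z_0\in[-\infty,+\infty]$. Then $f(t_n,st_n+\cdot)\to\Phi_s(\cdot-z_0)$ in $L^1_\loc$, the limit being an equilibrium if $z_0$ is infinite. By Fatou's lemma, $e^{\lambda z}(\Phi_s(\cdot-z_0)-\Phi_s)\in L^2$. Both terms of this difference are stationary solutions in the moving frame, so the dissipation in Lemma \ref{lem:energy} vanishes. They are therefore equal, and $z_0=0$.
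\end{proof}

\section{The minimal front in the hyperbolic regime: Proof of Theorem \ref{thm:hyp}}\label{sec:sonic}

In this section $r\ge1$, so that $a\ge0$ and $b\ge1$. All functions are written in the variables $t$ and $y=t-x$. Then $D_+=\partial_t$ and $D_-=\partial_t+2\partial_y$, and no information travels towards smaller $y$.

We recall the minimal front from \cite[Section 3.5]{BCN}. Let $\theta\in[0,1)$ be the largest root of $F(\theta)=\theta$; it is positive exactly when $r>1$. The front vanishes for $y<0$. For $y>0$,
\[
\Phi^\pm=\tfrac12\big(\nu\pm F(\nu)\big),\qquad (1-F'(\nu))\,\partial_y\nu=F(\nu),
\]
where $\nu$ increases from $\theta$ to $1$. Note that $2\partial_y\Phi^-=F(\nu)$ and $\Phi^-(0)=0$. If $r=1$, then $\nu\sim y/|F''(0)|$ as $y\to0^+$.

\subsection{Barriers near the edge}

By \eqref{eq:S}, for $0<\delta\le\frac12$ every solution of \eqref{eq:g} with values in $[0,r]^2$ satisfies
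\begin{equation}\label{eq:step}
g^\pm(t+1,y)\ge\kappa_\delta\int_{y-2+\delta}^{y-\delta}|g(t,y')|\,dy' .
\end{equation}
Here and below, $\kappa_\delta>0$ denotes constants depending only on $F$ and $\delta$.

\begin{lem}\label{lem:barrier}
Let $g$ solve \eqref{eq:g} with values in $[0,r]^2$.
\begin{description}
\item[(a)] If $g^\pm(0,y)\ge\mu>0$ for $0\le y\le1$, then $g^+(t,y)\ge y\,\phi(ty)$ for $0\le y\le1$, where
\[
\phi(\varsigma)=\min\big\{\tfrac1{20},\ \mu(1+\tfrac\varsigma{40})^2\big\}.
\]
\item[(b)] If $r=1$ and $g(0,y)=0$ for $y<0$, then $g^+\le2\varsigma$ and $g^-\le2\varsigma^2$ for $y\ge0$, where $\varsigma=y+(1+t)^{-1}$.
\end{description}
\end{lem}

\begin{proof}
(a) Set $p=y\phi(ty)$ and $q=y^2\phi(ty)/10$. We have $\phi'\le\phi/20$ and $\varsigma\phi'\le2\phi$. Therefore, for $0\le y\le1$,
\[
\partial_tp\le\tfrac1{20}y^2\phi\le q-p^2,\qquad (\partial_t+2\partial_y)q\le\tfrac9{10}p\le p-q^2 .
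\]
So $(p,q)$ is a subsolution. It lies below $g$ at $t=0$, and $q=0$ at $y=0$.

(b) Here $a=0$ and $b=1$. Since $\partial_t\varsigma\ge-\min\{1,\varsigma^2\}$, the pair $(2\varsigma,2\varsigma^2)$ is a supersolution. It lies above $g$ at $t=0$, and $g^-=0$ at $y=0$.
\end{proof}

\subsection{Data vanishing on a half-line}

\begin{prop}\label{prop:half}
There exist $\beta>0$ and constants $C_R$ with the following property. For all small $\delta>0$ and all $\kappa,R>0$, there is $T$ such that, if $f_0=0$ for $y<0$ and $\int_0^\delta\rho_0\,dy\ge\kappa$, then
\[
|f(t,y)-\Phi(y)|\le C_R\,\delta^\beta\qquad\text{for }t\ge T,\ \ 4\delta\le y\le R .
\]
\end{prop}

\begin{proof}
Set $p=|f^+-\Phi^+|$ and $q=|f^--\Phi^-|$. By \eqref{eq:diff},
\begin{equation}\label{eq:pq}
\partial_tp\le-\frac{1-\alpha}2\,p+\frac{|1+\alpha|}2\,q,\qquad (\partial_t+2\partial_y)q\le-\frac{1-\alpha}2\,q+\frac{|1+\alpha|}2\,p .
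\end{equation}
Since $\rho\ge0$, we always have
\begin{equation}\label{eq:chord}
\alpha\le F(\nu(y_0))/\nu(y_0)<1\qquad\text{for }y\ge y_0>0 .
\end{equation}

\textbf{1- A general estimate.} Let $y_1\geq0$ and $0<\gamma\le1$. Suppose that $\alpha\le1-2\gamma$ on $\{t\ge t_1,\ y>y_1\}$, and that $q(t,y_1)\le\eta$ for $t\ge t_1$. Let $B\ge1$ bound $|1+\alpha|/2$, and set $2\mu=2B^2/\gamma+\gamma$. Then the right-hand side of
\begin{equation}\label{eq:general}
(p,q)\le\Big(\frac{2B}\gamma,\,1\Big)\,e^{\mu y}\Big(\eta+e^{-\gamma(t-t_1)/2}\|f(t_1)-\Phi\|_\infty\Big)
\end{equation}
is a supersolution of \eqref{eq:pq}. Hence \eqref{eq:general} holds on this region.

By \eqref{eq:step}, we have $g^\pm(1,y)\ge\kappa_\delta\kappa$ for $2\delta\le y\le1+2\delta$. In the next two steps, $t_1$ depends only on $\delta$ and $\kappa$, and constants without a subscript $\delta$ are independent of both.

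\textbf{2- The case $r>1$.} Since $\partial_tg^+\ge g^+(a-g^+)$ and $a>0$, we have $g^+\ge a/2$ for $t\ge t_1$ and $4\delta\le y\le1$. Thus $\rho\ge\rho_1$ there, for some $\rho_1\in(0,\theta)$. As $F(\rho_1)>\rho_1$,
\begin{equation}\label{eq:gap}
\alpha\le\frac{F(\theta)-F(\rho_1)}{\theta-\rho_1}<1 .
\end{equation}
For $y\ge1$ we use \eqref{eq:chord}. Both $f^-$ and $\Phi^-$ vanish at $y=0$ and are Lipschitz along $D_-$, so $q(t,4\delta)\le C\delta$. Step 1 gives the result with $\beta=1$.

\textbf{3- The case $r=1$.} By Lemma \ref{lem:barrier}(a), $g^+\ge y/40$ for $t\ge t_1$ and $4\delta\le y\le1$. So $\rho\ge\vartheta\nu$ there, for some $\vartheta\in(0,1)$. Consequently
\[
1-\alpha\ge1-\frac{F(\nu)-F(\vartheta\nu)}{(1-\vartheta)\nu}=\frac{1+\vartheta}2\,y+o(y)\qquad\text{as }y\to0 .
\]
Fix $2/(1+\vartheta)<k_1<k_2<k_3<2$, and increase $t_1$ so that $t_1\ge1/\delta$. By Lemma \ref{lem:barrier}(b), for $t\geq t_1$ we have $q(t,4\delta)\le C\delta^2$, and $\rho\le Cy$ for $y\ge4\delta$. So there is a small $y_0>0$, independent of $\delta$ and $\kappa$, such that
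\[
1-\alpha\ge y/k_1,\qquad |1+\alpha|\le2\qquad\text{for }t\ge t_1,\ \ 4\delta\le y\le y_0 .
\]
On this strip, \eqref{eq:pq} implies $\partial_tp\le-\frac y{2k_1}p+q$ and $(\partial_t+2\partial_y)q\le p$. The pair
\[
\big(2k_2\,y^{k_3-1},\ y^{k_3}\big)\Big(C\delta^{2-k_3}+C_\delta e^{-\gamma_\delta(t-t_1)}\Big)
\]
is a supersolution of these two inequalities if $\gamma_\delta>0$ is small. For large $C$ and $C_\delta$ it dominates $q$ at $y=4\delta$, and $(p,q)$ at $t=t_1$. Hence $p+q\le C\delta^{2-k_3}$ on the strip for large $t$. Step 1 with $y_1=y_0$, together with \eqref{eq:chord}, gives the result with $\beta=2-k_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}.(c)]
We have $g^+\ge\min\{r\kappa,a\}$ for $y>0$ and all $t\geq0$. So $\rho\ge\rho_1$ and \eqref{eq:gap} hold on this whole region. Estimate \eqref{eq:general}, with $t_1=y_1=\eta=0$, gives the result on any strip $0<y\le R$. If $R$ is large, then $\alpha\le(F(\nu(R))-F(\rho_1))/(\nu(R)-\rho_1)<0$ for $y\ge R$. As in Lemma \ref{lem:relax}, the function $Ce^{-\gamma t}\|f_0-\Phi\|_\infty$ is then a supersolution of \eqref{eq:pq} on $\{y\ge R\}$ for small $\gamma$. For large $C$ it dominates the initial and boundary values.
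\end{proof}

\subsection{Data with superexponential decay}

Assume that $-x^{-1}\log M(x)\to\infty$. Let $U=S(t)U_0$, where $U_0^\pm(x)=\int_x^\infty f_0^\pm$. Thus $|U(t,y)|$ is the mass of the linear solution ahead of the point $y$, and
\begin{equation}\label{eq:mass}
\int_{-\infty}^y\rho(t,y')\,dy'\le|U(t,y)| .
\end{equation}
The pair $U$ is nondecreasing in $y$, and $U^+$ is nondecreasing in $t$. For large $t$, define $Y(t)$ by $|U(t,Y(t))|=1$.

\begin{lem}[Steepness of the linear solution]\label{lem:steep}
We have $Y(t)\to-x_0$. Moreover, for all $\delta>0$ and $h\in\R$,
\[
|U(t+h,Y(t)-\delta)|\to0,\qquad |U(t+h,Y(t)+\delta)|\to\infty\qquad\text{as }t\to\infty .
\]
\end{lem}

In particular, changing the level $1$, as the rescaling does, changes $Y(t)$ only by $o(1)$.

\begin{proof}
We have $U=0$ for $y\le-x_0$. By \eqref{eq:K}, $K^{+\sigma}(t,t-\varsigma)\to\infty$ locally uniformly in $\varsigma>0$. So $U^+(t,y)\to\infty$ for each $y>-x_0$. This proves that $Y(t)\to-x_0$. In particular we may restrict attention to $y\le y_0$, for some fixed $y_0$.

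We claim that, for each $\eta>0$ and all large $t$,
\begin{equation}\label{eq:ratioU}
U^-(t,y)\le\eta\,U^+(t,y)+e^{-t}\qquad\text{for }y\le y_0 .
\end{equation}
Consider formula \eqref{eq:S} for $U^-$, and let $x'$ be the space argument of the kernels. The first term and the contribution of $x'\le(1-\eta')t$ involve only values of $M$ beyond $\eta't-y_0$. They are superexponentially small for each $\eta'\in(0,1)$. For $x'\ge(1-\eta')t$ we use $I_1\le I_0\le(1+2/\varrho)I_1$, which gives
\[
\frac{K^{--}}{K^{+-}}\le\sqrt{\frac{t-x'}{t+x'}}\le\sqrt{\eta'},\qquad \frac{K^{-+}}{K^{++}}\le\frac{\varrho+2}{b(t+x')}\le\sqrt{\eta'}+\frac2t .
\]
This proves \eqref{eq:ratioU}.

The equation for $U^+$ and \eqref{eq:ratioU} yield $U^+(t+h,y)\le C_h(1+U^+(t,y))$. The equation for $U^-$, integrated along its characteristic, yields
\[
\tfrac12b\,\delta\,U^+(t,y-\delta)\le U^-(t+\delta/2,y).
\]
Combining these two inequalities with \eqref{eq:ratioU}, we get $|U(t+h,y-\delta)|\le o(1)(1+|U(t,y)|)$, uniformly in $y\le y_0$. The first limit follows by taking $y=Y(t)$. The second follows by exchanging the two times and taking $y=Y(t)+\delta$.
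\end{proof}

The next lemma says that the nonlinear solution cannot lag behind the linear one.

\begin{lem}\label{lem:lower}
Let $0<\delta\le\frac12$. If $|U(t,y_1)|\ge1$, then $\sum_{n\ge0}f^+(t+2,y-n)\ge\kappa_\delta$ for all $y\ge y_1+4\delta$.
\end{lem}

\begin{proof}
Let $\bar g$ solve \eqref{eq:g} with the datum $\min\{U_0,r\}$. It is nondecreasing in $y$. The sum
\[
\Gamma(t',y)=\sum_{n\ge0}g(t'+1,y+\delta-n)
\]
is an increasing limit of supersolutions, and $\Gamma(0)\ge\kappa_\delta U_0$ by \eqref{eq:step}. Hence $\Gamma\ge\kappa_\delta\bar g$. By Lemma \ref{lem:sandwich}, it suffices to show that $\bar g^+(t+1,y_1+3\delta)\ge\kappa_\delta$.

Suppose that $\bar g^\pm(t',y_1)\le\frac14(1+t-t')^{-2}$ for all $t'\in[0,t]$. On $\{y\le y_1\}$ we then have $\bar g(0)=U_0$, and the absorption rate $\bar g^\pm$ in \eqref{eq:g} is bounded by a function of time whose integral is at most $\frac14$. So $|\bar g(t,y_1)|\ge e^{-1/4}|U(t,y_1)|>\frac12$, which is a contradiction.

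Hence there is $t_1\le t$ with $|\bar g(t_1,y_1)|\ge\frac14(1+t-t_1)^{-2}$. By monotonicity and \eqref{eq:step},
\[
\bar g^\pm(t_1+1,y)\ge\mu:=\kappa_\delta(1+t-t_1)^{-2}\qquad\text{for }y\ge y_1+2\delta .
\]
We apply Lemma \ref{lem:barrier}(a) from the point $(t_1+1,y_1+2\delta)$. It gives $\bar g^+(t+1,y_1+3\delta)\ge\delta\,\phi(\delta(t-t_1))$. The quadratic growth of $\phi$ compensates for the smallness of $\mu$, so this quantity is bounded below independently of $t$ and $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}.(a) and (b)]
Fix a small $\delta>0$, and write $Y=Y(t)$. For each fixed $T\geq0$, Lemma \ref{lem:steep} and \eqref{eq:mass} show that
\begin{equation}\label{eq:nomass}
\int_{-\infty}^{Y}\rho(t-T)\,dy\to0\qquad\text{as }t\to\infty .
\end{equation}
With $T=0$ this gives \eqref{eq:ahead} for $m(t)=t-Y(t)$. Lemmas \ref{lem:steep} and \ref{lem:lower} also give $\sum_nf^+(t-T,y-n)\ge\kappa_\delta$ for $y\ge Y+5\delta$ and large $t$. We integrate this over $[Y+5\delta,Y+6\delta]$. The terms $n\ge1$ contribute $o(1)$ by \eqref{eq:nomass}. So, for large $t$,
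\[
\int_Y^{Y+6\delta}\rho(t-T)\,dy\ge\tfrac12\,\delta\,\kappa_\delta ,
\]
and the right-hand side does not depend on $T$.

Given $R$, let $T$ be the time provided by Proposition \ref{prop:half} for the width $6\delta$ and this lower bound. Replace $f(t-T)$ by $0$ on $\{y<Y\}$. By \eqref{eq:nomass} and continuous dependence, this changes $f(t)$ by $o(1)$ in $L^1$. Proposition \ref{prop:half} applies to the modified solution, and yields
\[
\limsup_{t\to\infty}\int_{-\infty}^R|f(t,Y(t)+y)-\Phi(y)|\,dy\le C_R\,\delta^\beta .
\]
We let $\delta\to0$ and apply Lemma \ref{lem:local}. This proves (a), and with it the sufficiency in Theorem \ref{thm:basin} when $\lambda_s=\infty$.

If $x_0<\infty$, translate so that $x_0=0$. Then $\int_0^\delta\rho_0\,dy>0$ for all $\delta>0$. Part (b) follows from Proposition \ref{prop:half} and \eqref{eq:behind}.
\end{proof}

\paragraph{Example: $F(\rho)=\rho(1-\rho)$ and $\e=1$.} The minimal front has the density $(1-e^{z/2})_+$, as computed in \cite{BCN}. For every compactly supported admissible datum, $\rho(t,x)$ approaches $(1-e^{(x-t-x_0)/2})_+$ on $\{x\geq0\}$. The shift is the right end of the initial support, and there is no logarithmic delay.

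\section{Obstruction to convergence: Proof of necessity in Theorem \ref{thm:basin}}\label{sec:nec}

We return to the variables $(t,x)$. Assume that $f$ converges to the front of speed $s\geq s^*$, with position $m(t)$. By Lemma \ref{lem:ray}, $m(t)\to+\infty$. So the assumptions of Lemma \ref{lem:local} hold, and $m(t)/t\to s$.

\paragraph{1- The tail cannot be too heavy.} Suppose that $\liminf(-x^{-1}\log M(x))<\lambda_s$. Then there exist $\mu\in(0,\lambda_s)$ and $y_n\to\infty$ with $\int_{y_n}^{y_n+1}\rho_0\ge e^{-\mu y_n}$. Let $c=\omega'(\mu)$. By \eqref{eq:leg}, $c+\ell(c)/\mu=\omega(\mu)/\mu>s$. So we can choose $\gamma\in(0,\ell(c))$ with $s':=c+\gamma/\mu>s$. At the times $t_n=\mu y_n/\gamma$, Lemma \ref{lem:ray} gives $f^\pm(t_n,x)\ge\kappa$ for $|x-s't_n|\le1$. This contradicts \eqref{eq:ahead}. The necessity in part (b) is proved.

\paragraph{2- The tail cannot be too light when $s>s^*$.} Let $\lambda=\lambda_s$ and $c=\omega'(\lambda)<s$. By Step 1, $M(y)\le C_\mu e^{-\mu y}$ on $\R$ for every $\mu\in(0,\lambda)$. For large $t$, the mass of $\rho(t)$ to the right of $m(t)$ is bounded below. By \eqref{eq:mass}, whose proof only uses $f\le S(t)f_0$, and by \eqref{eq:S} and \eqref{eq:Kup},
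\[
C^{-1}\le\int_{m(t)}^\infty\rho(t)\le C(1+t)^2\max_{|c'|\le1}e^{t\ell(c')}M\big(m(t)-c't\big).
\]
The term indexed by $c'$ is at most $\exp\big(t[\ell(c')+\lambda c'-\omega(\lambda)]+o(t)\big)$, uniformly in $c'$. By \eqref{eq:leg}, the terms with $|c'-c|\ge\eta$ are exponentially small for each $\eta>0$. Since $M$ is nonincreasing, it follows that
\[
M\big((s-c-2\eta)t\big)\ge\exp\Big(-t\max_{|c'-c|\le\eta}\ell(c')-o(t)\Big)\qquad\text{as }t\to\infty .
\]
Finally $\ell(c)=\lambda(s-c)$. Letting $\eta\to0$, we obtain $\limsup(-x^{-1}\log M(x))\le\lambda$. Together with Step 1 this gives the necessity in part (a), and completes the proof of Theorem \ref{thm:basin}. \qed

\end{document}
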